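\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\P{\mathcal{P}}
\def\eps{\varepsilon}
\def\Sh{\mathrm{Sh}}
\def\VC{\mathrm{VC}}
\def\ExVC{\mathrm{ExVC}}
\def\IndMat{\mathrm{IndMat}}

\title{The number of maximal families and the integrity of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our first topic is Frankl's problem on the number $m(n,k)$ of maximal families of VC dimension $k$ in the hypercube $Q_n$. Balogh, M\'esz\'aros and Wagner proved that $m(n,k)=n^{(1+o(1))\binom nk}$ when $k=n^{o(1)}$. We show that for all $2\le k=o(n)$,
$$m(n,k)=\left((1+o(1))\frac{n}{ek\log(n/k)}\right)^{\binom nk}.$$
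We also find $\log m(n,k)$ asymptotically for $k\le n/50$, and up to a factor of $2+o(1)$ for every $k$. The same method shows that there are $2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$ shattering-extremal families, which extends Kleitman's theorem on down-sets.

Our second topic is the integrity of the hypercube. We prove that $I(Q_n)=\Theta\big(2^n\sqrt{(\log n)/n}\big)$, so the upper bound of Balogh, M\'esz\'aros and Wagner has the right order.
\end{abstract}

\section{Introduction}

We identify the power set $\P(n)$ of $[n]=\{1,\dots,n\}$ with $\{0,1\}^n$, the vertex set of the hypercube $Q_n$, and we identify a family $\F\subseteq\P(n)$ with the subgraph that it induces. The neighbour of a vertex $x$ in direction $i$ is $x+e_i$. The $k$-subsets of $[n]$ form the layer $\binom{[n]}k$, and $\binom n{\le k}$ stands for $\sum_{i\le k}\binom ni$. Logarithms are natural. In asymptotic statements $n\to\infty$, and $k$ may depend on $n$.

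\subsection{Enumerative problems}

A set $D\subseteq[n]$ is \emph{shattered} by $\F$ if each of its subsets has the form $A\cap D$ with $A\in\F$. The shattered sets form the family $\Sh(\F)$, and the largest of their sizes is the \emph{VC dimension} $\VC(\F)$. By the Sauer--Shelah lemma in Pajor's form,
$$|\F|\le|\Sh(\F)|\le\binom n{\le \VC(\F)}.$$
The family is \emph{extremal} (also called \emph{ample} or \emph{lopsided}) if the first inequality is tight, and \emph{maximal} if both are. Let $m(n,k)$ count the maximal families of VC dimension $k$, and $\ExVC(n,k)$ the extremal families of VC dimension at most $k$. Let $\IndMat(n,k)$ count the induced matchings of $Q_n$ between $\binom{[n]}k$ and $\binom{[n]}{k+1}$. Passing from $\F$ to $\P(n)\setminus\F$ gives $m(n,k)=m(n,n-k-1)$, so it is enough to study $k\le n/2$.

The problem of estimating $m(n,k)$ is due to Frankl~\cite{frankl}. For fixed $k$, Alon, Moran and Yehudayoff~\cite{amy} determined $\log m(n,k)$ up to a factor of $k+1+o(1)$. Balogh, M\'esz\'aros and Wagner~\cite{bmw} removed this factor. They observed that exchanging the lower ends of an induced matching for its upper ends turns the family of all sets of size at most $k$ into a maximal family, from which the matching can be recovered. Thus for every $k$,
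\begin{equation}\label{chain}
\IndMat(n,k)\le m(n,k)\le\ExVC(n,k).
\end{equation}
They proved that all three numbers are $n^{(1+o(1))\binom nk}$ when $k=n^{o(1)}$. More recently Cizma and Linial~\cite{cl} obtained an estimate of the same precision for intersection-closed maximal families.

These results determine the $\binom nk$-th root of $m(n,k)$ up to a factor of $n^{o(1)}$. We determine it up to a factor of $1+o(1)$, and we do so for all sublinear $k$.

\begin{thm}\label{sublinear}
If $2\le k=o(n)$, then each of $\IndMat(n,k)$, $m(n,k)$ and $\ExVC(n,k)$ equals
$$\left((1+o(1))\frac{n}{ek\log(n/k)}\right)^{\binom nk}.$$
\end{thm}

The condition $k\ge2$ is needed. The maximal families of VC dimension $1$ are the trees that use every direction once, so $m(n,1)=2^n(n+1)^{n-2}$ by Cayley's formula.

To state our results for linear $k$, define for $0<\alpha\le1/2$
$$\gamma(\alpha)=\max_{a\in\{1,2,\dots\}}\frac{\log a}{1+(a-2)\alpha}.$$

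\begin{thm}\label{linear}
Let $2\le k\le n/2$ and $\gamma=\gamma(k/n)$.
\begin{enumerate}[(a)]
\item If $k\le n/50$, then $\log m(n,k)$ and $\log\IndMat(n,k)$ both equal $(\gamma+o(1))\binom{n-1}k$.
\item The logarithms of the three numbers in~\eqref{chain} always lie between $(\gamma-o(1))\binom{n-1}k$ and $(2\gamma+o(1))\binom{n-1}k$.
\end{enumerate}
\end{thm}

In particular $\log m(n,k)=\Theta\big(\binom nk\log\frac nk\big)$ for all $1\le k\le n/2$. We have not optimized the constant $1/50$, but some restriction is necessary: we show that the formula in (a) is false for $0.44n\le k\le n/2$. The exact asymptotics for $n/50<k\le n/2$ remain open.

Every down-set is extremal, and Kleitman~\cite{kleitman} proved that there are $2^{(1+o(1))\binom n{\lfloor n/2\rfloor}}$ down-sets. Our method shows that his estimate holds for the larger class.

\begin{thm}\label{all}
The number of extremal families in $\P(n)$ is $2^{(1+o(1))\binom n{\lfloor n/2\rfloor}}$.
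\end{thm}

\subsection{The integrity of $Q_n$}

Write $m(H)$ for the order of a largest component of a graph $H$. Barefoot, Entringer and Swart~\cite{bes} defined the \emph{integrity} $I(H)$ as the least value of $|S|+m(H\setminus S)$ over all $S\subseteq V(H)$. The best previous bounds for the hypercube were
$$c\frac{2^n}{\sqrt n}\le I(Q_n)\le C\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
The lower bound is due to Beineke, Goddard, Hamburger, Kleitman, Lipman and Pippert~\cite{beineke}, and the upper bound is from~\cite{bmw}. The problem of closing the gap was raised again in~\cite{nssw}. We determine the order of magnitude, though not the leading constant.

\begin{thm}\label{integrity}
We have
$$\left(\frac19-o(1)\right)\frac{2^n}{\sqrt n}\sqrt{\log n}\le I(Q_n)\le(2+o(1))\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
\end{thm}

In fact we find, up to a constant factor, how many vertices must be deleted to break $Q_n$ into pieces of at most any given size up to $2^{n-1}$ (Proposition~\ref{separators}).

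\vspace{0.3cm}

Section~\ref{enumproof} contains the proofs of the three counting theorems, and Section~\ref{integrityproof} deals with integrity. We assume that $n$ is large, and we ignore rounding where it has no effect.

\section{The proofs of Theorems~\ref{sublinear}, \ref{linear} and~\ref{all}}\label{enumproof}

In this section $2\le k\le n/2$, and
$$N=\binom nk,\qquad \alpha=\frac kn,\qquad \gamma=\gamma(\alpha),\qquad \lambda=e^{-(1-\alpha)\gamma},\qquad \mu=e^{-\alpha\gamma}.$$
Note that $\binom{n-1}k=(1-\alpha)N$. The definition of $\gamma$ gives
\begin{equation}\label{star}
a\lambda\mu^{a-1}\le1\qquad\text{for all integers }a\ge1.
\end{equation}
We postpone the proof of the following elementary estimates to the end of the section.

\begin{lemma}\label{estimates}
\begin{enumerate}[(a)]
\item As $\alpha\to0$ we have $\gamma=\log\frac1\alpha-\log\log\frac1\alpha-1+o(1)$. In particular $\gamma=\Theta(\log\frac1\alpha)$ for $0<\alpha\le1/2$.
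\item We always have $\lambda^2+\mu^2\le1$.
\item If $\alpha\le1/50$, then $\lambda\le1/2$ and $3\lambda^2\le1-\mu$.
\end{enumerate}
\end{lemma}

\subsection{The lower bounds}

The construction in~\cite{bmw} uses one special block of coordinates. We use a sequence of blocks and let each set choose its own.

\begin{prop}\label{lower}
We have $\log\IndMat(n,k)\ge(\gamma-o(1))\binom{n-1}k$. If $k=\Omega(n)$, then also $\log\IndMat(n,k)\ge(\frac13\log10-o(1))\binom{n-1}k$.
\end{prop}

\begin{proof}
Let $0\le j<b$, and fix a sequence of $\lfloor n/b\rfloor$ disjoint blocks of size $b$ in $[n]$. The \emph{active} block of a set is the first block, if any, that meets it in $j$ or $j+1$ elements. Keep the $k$-sets with $j$ elements in their active block, and the $(k+1)$-sets with $j+1$ elements in their active block.

Suppose that $T$ and $T'=T\cup\{i\}$ are kept, where $|T|=k$ and $i\notin T$. Let $B$ be the earlier of their active blocks. Then $|T\cap B|=j$ or $|T'\cap B|=j+1$, and in either case both intersections have size $j$ or $j+1$. So $B$ is active for both sets, and $i\in B$. It follows that the kept sets induce a disjoint union of copies of the graph between layers $j$ and $j+1$ of $Q_b$. If $\rho N$ of the $k$-sets are kept, then
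\begin{equation}\label{copies}
\log\IndMat(n,k)\ge\rho N\binom bj^{-1}\log\IndMat(b,j).
\end{equation}

By passing to subsequences we may assume that $\alpha$ converges. If $\alpha\to0$, put $\ell=\log\frac1\alpha$, $j=0$ and $b=\lfloor1/(\alpha\ell)\rfloor$. Every $k$-set that misses the first block is kept, so $\rho\ge1-1/\ell$. Since $\IndMat(b,0)=b+1$, the right side of~\eqref{copies} is at least $(\ell-\log\ell-1)N$, and Lemma~\ref{estimates}(a) applies.

If $\alpha$ has a positive limit, fix $b$ and $j$. The intersection sizes of a random $k$-set with any fixed number of blocks are asymptotically independent $\mathrm{Bin}(b,\alpha)$ variables. Hence $\rho=q_j/(q_j+q_{j+1})+o(1)$, where $q_i=\binom bi\alpha^i(1-\alpha)^{b-i}$. Now~\eqref{copies} reads
$$\log\IndMat(n,k)\ge\left(\frac{\log\IndMat(b,j)}{(1-\alpha)\binom bj+\alpha\binom b{j+1}}-o(1)\right)\binom{n-1}k.$$
Taking $j=0$ and $b=a-1$ for the best $a$ gives the first claim. Taking $b=3$ and $j=1$ gives the second, because a hexagon has ten induced matchings.
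\end{proof}

For $\alpha\ge0.44$ we have $\gamma(\alpha)\le\gamma(0.44)=(\log3)/1.44<\frac13\log10$. So the formula of Theorem~\ref{linear}(a) does fail in that range.

\subsection{The local structure of extremal families}

For a vertex $x$ and a vertex set $A$, put $D_A(x)=\{i:x+e_i\in A\}$ and $d_A(x)=|D_A(x)|$. For $D\subseteq[n]$, the \emph{$D$-cube} $C(x,D)$ consists of the vertices that agree with $x$ outside $D$. Let $\partial\F$ be the number of edges that leave $\F$, and let $\F_i=\{x\in\F:x+e_i\in\F\}$. A family is \emph{isometric} if any two members are joined, inside the family, by a path whose length is their Hamming distance.

We use the following standard facts about an extremal family $\F$. They come from~\cite{bcdk,br,lawrence}; see also~\cite[Section~3.1]{ccmw}.
\begin{enumerate}[(F1)]
\item The family $\P(n)\setminus\F$ is extremal, and $\F$ shatters $D$ if and only if it contains a $D$-cube.
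\item The families $\F,\F_1,\dots,\F_n$ are isometric.
\item The number of edges of $\F$ in direction $i$ equals the number of sets in $\Sh(\F)$ that contain $i$.
\end{enumerate}

\begin{lemma}\label{basic}
Let $\F$ be a nonempty extremal family.
\begin{enumerate}[(a)]
\item If $y\notin\F$, then $C(y,D_\F(y))\setminus\{y\}\subseteq\F$. In particular $d_\F(y)\le\VC(\F)+1$.
\item At most $\binom n{\le d}$ members $x$ of $\F$ have $d_\F(x)\le d$. If $\F$ is maximal, then all members have $d_\F(x)\ge\VC(\F)$.
\item If $\VC(\F)\le k$ or $k=\lfloor n/2\rfloor$, then $\partial\F\le(n-k)N=n\binom{n-1}k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\P(n)\setminus\F$ is isometric, while all neighbours of $y$ in the cube lie in $\F$.

Since $\F$ is isometric, a member $x$ is the only member that agrees with $x$ on $D_\F(x)$. So the indicator of $x$, as a function on $\F$, is a multilinear polynomial of degree at most $d_\F(x)$. These indicators are linearly independent, which gives the first claim of (b). Moreover no proper superset of $D_\F(x)$ is shattered. This gives the second claim, since a maximal family shatters all sets of size at most $\VC(\F)$.

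Finally, (F3) gives $\partial\F=\sum_{D\in\Sh(\F)}(n-2|D|)\le\sum_{j\le k}(n-2j)\binom nj=(n-k)N$.
\end{proof}

The next lemma is the main structural tool for large $k$.

\begin{lemma}\label{onesided}
Let $\F$ be extremal, and let $Y$ be a vertex set on which the values of $d_\F$ differ by at most $t$. Then every $v\in Y$ satisfies $\min\{d_{Y\cap\F}(v),d_{Y\setminus\F}(v)\}\le2t+2$.
\end{lemma}

\begin{proof}
The statement is unchanged if $\F$ is replaced by its complement, so assume $v\in\F$. Put $I=D_{Y\cap\F}(v)$ and $J=D_{Y\setminus\F}(v)$. Call a pair $(i,j)\in I\times J$ \emph{full} if $v+e_i+e_j\in\F$.

Let $j\in J$ and $y=v+e_j$. By Lemma~\ref{basic}(a) we have $D_\F(y)\setminus\{j\}\subseteq D_\F(v)$. Hence $D_\F(y)\cap J=\{j\}$ and $|D_\F(v)\setminus D_\F(y)|\le t+1$. In particular $j$ lies in at most $t+1$ pairs that are not full.

Now let $i\in I$ lie in a full pair $(i,j)$, and put $x=v+e_i$ and $y=v+e_j$. Then $x$ lies in $C(y,D_\F(y))$ at distance two from $y$, so $D_\F(y)\subseteq D_\F(x)$ by Lemma~\ref{basic}(a). The number of full pairs containing $i$ is therefore $|D_\F(x)\cap J|\le t+|D_\F(y)\cap J|=t+1$.

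Altogether $|I||J|\le(t+1)(|I|+|J|)$, which implies the claim.
\end{proof}

For small $k$ we need instead the fact that local convexity implies convexity in extremal families (see~\cite{ccmw}). We include a proof of the form that we use.

\begin{lemma}\label{convex}
Let $\F$ be extremal, let $K\subseteq\F$ be connected, and suppose that no vertex of $\F\setminus K$ has two neighbours in $K$. If $x\in K$ and $x+e_i\in\F\setminus K$, then coordinate $i$ is constant on $K$.
\end{lemma}

\begin{proof}
If some $v\in K$ differs from $x$ in coordinate $i$, then $x+e_i$ lies on a shortest $x$--$v$ path in $\F$. So it suffices to show that for $u,v\in K$, every shortest $u$--$v$ path in $\F$ lies in $K$. We use induction on the distance $\ell$ between $u$ and $v$ in $K$; the case $\ell=0$ is trivial.

Let $u+e_j$ be the second vertex of the path. As $u$ and $v$ differ in coordinate $j$, a shortest $u$--$v$ path in $K$ has a first edge $(w,w+e_j)$ in direction $j$. By (F2) there is a $u$--$w$ path $P$ in $\F_j$ whose length is the Hamming distance, and $P\subseteq K$ by induction. Walking back from $w+e_j$, each further vertex of $P+e_j$ has two neighbours in $K$, and hence lies in $K$. Thus $u+e_j$ is in $K$, and its distance from $v$ in $K$ is at most $\ell-1$. Induction applies to the rest of the path.
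\end{proof}

\subsection{Counting inside a frame}

A \emph{frame} is a pair $(W,Y)$ of disjoint vertex sets such that every vertex of $Y$ has a neighbour in $W$. A family $\F$ \emph{fits} the frame if $W\subseteq\F\subseteq W\cup Y$, and its \emph{weight} is then
$$w_Y(\F)=(1-\alpha)|Y\cap\F|+\alpha|Y\setminus\F|.$$
Our plan is to describe a frame for each family cheaply, and then to apply the next lemma, which is the source of the exact constants.

We shall use the edge bound of Haussler, Littlestone and Warmuth~\cite{hlw} in the following form: a nonempty family $K$ with $\VC(K)\le d$ spans at most $d(|K|-1)$ edges. (Apply induction to the projection of $K$ along a direction $i$ and to the family of edges of $K$ in direction $i$. Their sizes add up to $|K|$, and the second has VC dimension at most $d-1$.)

\begin{lemma}\label{sandwich}
Let $k\le n/50$. Let $\G$ be a collection of extremal families of VC dimension at most $k$ that fit a frame $(W,Y)$ and all shatter the same $k$-sets. Suppose that $d_\F(y)\ge k$ whenever $\F\in\G$ and $y\in Y\cap\F$. Then
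$$Z:=\sum_{\F\in\G}\lambda^{|Y\cap\F|}\mu^{|Y\setminus\F|}\le1.$$
In particular, if $w_Y(\F)\le t$ for all $\F\in\G$, then $|\G|\le e^{\gamma t}$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being clear. Suppose that $Z>1$, and choose $\F\in\G$ at random with probability proportional to its term in $Z$. Let $A,B\subseteq Y$ be disjoint and not both empty. The induction hypothesis for the frame $(W\cup A,Y\setminus(A\cup B))$ gives
\begin{equation}\label{spread}
\Pr(A\subseteq\F,\ B\cap\F=\emptyset)<\lambda^{|A|}\mu^{|B|}.
\end{equation}
Together with Lemma~\ref{estimates}(c), this shows that for distinct $u,v\notin W$ and for $y\in Y$,
\begin{equation}\label{marginals}
\Pr(u\in\F)<\tfrac12,\qquad\Pr(u,v\in\F)<\lambda^2,\qquad\Pr(y\in\F)>1-\mu\ge3\lambda^2.
\end{equation}
Write $D(y)=D_W(y)$. We reach a contradiction in four steps.

\emph{Step 1: if $y\in Y$, then $C(y,D(y))\setminus\{y\}\subseteq W$ and $|D(y)|\le k$.}
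Let $z\ne y$ lie in this cube. By Lemma~\ref{basic}(a), every $\F\in\G$ contains $y$ or $z$, so $z\in W$ by~\eqref{marginals}. Some $\F\in\G$ contains $y$, and hence the whole cube, so $|D(y)|\le k$.

\emph{Step 2: if $y,z\in Y$ are adjacent, then $D(y)=D(z)$.}
Suppose that $i\in D(y)\setminus D(z)$. If $z\in\F$, then $\F$ contains a common neighbour of $z$ and $y+e_i$, that is, $y$ or $z+e_i$. Neither of these is in $W$. So $\Pr(z\in\F)<2\lambda^2$, contrary to~\eqref{marginals}.

\emph{Step 3: $|D(y)|=k$ for all $y\in Y$.}
Let $K$ be a component of $Y$, and let $D\neq\emptyset$ be the common value of $D(y)$ on $K$. Suppose that $|D|=k-s$ with $s\ge1$. No edge of $K$ has its direction in $D$, so the coordinates in $D$ are constant on $K$. Fix $i\in D$. By Step~1, $W$ contains $C(y+e_i,D\setminus\{i\})$ for all $y\in K$. Hence $W$ shatters $E\cup(D\setminus\{i\})$ whenever $K$ shatters $E$, and so $\VC(K)\le s+1$. By the edge bound, some $y\in K$ has at most $2s+1\le3s$ neighbours in $Y$. If $y\in\F$, then at least $s$ of them lie in $\F$. Therefore $s\Pr(y\in\F)\le3s\lambda^2$, contrary to~\eqref{marginals}.

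\emph{Step 4: the contradiction.}
Fix $y_0\in Y$, and put $D=D(y_0)$ and $Y_D=\{y\in Y:D(y)=D\}$. We claim that every $\F\in\G$ contains exactly one vertex of $Y_D$.

A family in $\G$ cannot contain two distinct $k$-dimensional cubes with the same directions, since together they would shatter a $(k+1)$-set. By Steps 1--3, it follows that $|\F\cap Y_D|\le1$ and that $\F\cap Y$ spans no edge. Since some member of $\G$ contains $C(y_0,D)$, it also follows that $W$ contains no $D$-cube. That member shatters $D$, so $\F$ does too, and by (F1) $\F$ contains a $D$-cube. This cube has a vertex $y\in Y$, and all neighbours of $y$ in $\F$ lie in $W$. So $D(y)=D$, which proves the claim.

With $a=|Y_D|$, inequalities~\eqref{spread} and~\eqref{star} now give the contradiction
\[1=\sum_{y\in Y_D}\Pr(\F\cap Y_D=\{y\})<a\lambda\mu^{a-1}\le1.\qedhere\]
\end{proof}

\subsection{Finding the frames}

As in~\cite{amy,bmw}, we use that a graph with $2^n$ vertices and maximum degree at most $\Delta$ has at most $2^n(e\Delta)^t$ connected vertex sets of size $t$ (see~\cite[Problem~45]{bollobas}). For large $k$ we approximate a family from a sparse random sample, in the spirit of Sapozhenko's container method (see~\cite{galvin}).

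\begin{lemma}\label{frames}
Let $\log^{100}n\le k\le n/2$. There is a set of $e^{o(N)}$ frames such that every extremal family $\F$ with $\VC(\F)\le k$ fits one of them, say $(W,Y)$, with
$$w_Y(\F)\le\frac{\partial\F}n+o\left(\frac N{\log n}\right).$$
If $k=\lfloor n/2\rfloor$, the condition $\VC(\F)\le k$ can be dropped.
\end{lemma}

\begin{proof}
Put $h=k^{0.9}$, $g=k^{0.95}$ and $p=k^{-0.6}$. We may assume $\F\ne\emptyset$. Since $\binom n{j-1}\le\frac jk\binom nj$ for $j\le k$, we have $\binom n{k-t}\le Ne^{-t(t-1)/(2k)}$. This has two consequences. First, $|\F|=O(\sqrt kN)$. Second, all but $Nn^{-\omega(1)}$ vertices $v$ satisfy
\begin{equation}\label{typical}
d_\F(v)\ge k-h\ \text{ if }v\in\F,\qquad d_\F(v)\le k+h\ \text{ if }v\notin\F.
\end{equation}
For $v\in\F$ this follows from Lemma~\ref{basic}(b). For $v\notin\F$ it follows from Lemma~\ref{basic}(a) if $\VC(\F)\le k$, and from Lemma~\ref{basic}(b) applied to the complement if $k=\lfloor n/2\rfloor$.

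\emph{A first approximation.}
Let $R$ contain each member of $\F$ independently with probability $p$. Call a vertex $v$ \emph{high} if $d_R(v)>p(k+2h)$, \emph{low} if $d_R(v)<p(k-2h)$, and \emph{middle} otherwise. Call it \emph{bad} if it is high and not in $\F$, or low and in $\F$, or middle with $|d_\F(v)-k|>3h$.

Only members of $\F$ and their neighbours can be bad. By Chernoff's inequality, a vertex satisfying~\eqref{typical} is bad with probability at most $\exp(-\Omega(ph^2/k))=n^{-\omega(1)}$. So we can fix $R$ with $|R|=O(k^{-0.1}N)$ such that the set $B$ of bad vertices has size at most $N/n^2$.

A member of $\F$ with no neighbour in $R$ is bad. Hence $R\cup(B\cap\F)$ dominates the connected graph $\F$, and so it is connected in the third power of $Q_n$. That graph has degree at most $n^3$. Listing the bad vertices one by one, we see that the number of possible triples $(R,B,B\cap\F)$ is at most
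$$\exp\big(O(n+k^{-0.1}N\log n+N/n)\big)=e^{o(N)}.$$
Let $W_0$ consist of $B\cap\F$ and the high vertices outside $B$, and let $Y_0$ consist of the middle vertices outside $B$. The triple determines both sets. We have $W_0\subseteq\F\subseteq W_0\cup Y_0$, and $|d_\F(y)-k|\le3h$ for $y\in Y_0$. Counting the edges that leave $\F$, Lemma~\ref{basic}(c) gives $|Y_0\cap\F|\le2N$ and $|Y_0|\le2nN$.

\emph{Refining it.}
Start with $W=W_0$. As long as some $v\in Y_0$ has more than $g$ neighbours in $\F\setminus W$, select such a $v$ and add all its neighbours in $Y_0\cap\F$ to $W$. At most $2N/g$ vertices are selected. By Lemma~\ref{onesided} with $t=6h$, each of them has at most $12h+2$ neighbours in $Y_0\setminus\F$.

Given $W_0$ and $Y_0$, the final $W$ is determined by the set of selected vertices and by their neighbours in $Y_0\setminus\F$. So the number of possibilities for $W$ is at most
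$$\binom{2nN}{\le2N/g}\exp\big(O(Nh(\log n)/g)\big)=e^{o(N)}.$$
Put $Y=Y_0\setminus W$. Every $y\in Y$ has $d_W(y)\ge k-3h-g\ge k-2g$, so $(W,Y)$ is a frame, and $\F$ fits it. Counting separately the edges that leave $\F$ from $Y$ and from $W$, we get
$$\partial\F\ge(n-k-3h)|Y\cap\F|+(k-2g)|Y\setminus\F|\ge\left(1-\frac{2g}k\right)n\,w_Y(\F).$$
The lemma follows, since $g/k\le\log^{-5}n$ and $\partial\F\le nN$.
\end{proof}

For small $k$ a sample is too expensive. In the next proof we instead build the frame around the vertices of very large degree.

\begin{prop}\label{upper}
Let $2\le k=o(n)$. Uniformly over $\D\subseteq\binom{[n]}k$, at most $\exp(\gamma|\D|+o(N))$ extremal families $\F$ satisfy $\VC(\F)\le k$ and $\Sh(\F)\cap\binom{[n]}k=\D$.
\end{prop}

\begin{proof}
We have $\binom n{\le k-1}\le2\alpha N$ and $\alpha\gamma=o(1)$. So each such family satisfies
\begin{equation}\label{size}
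|\F|\le2N\qquad\text{and}\qquad\gamma|\F|\le\gamma|\D|+o(N).
\end{equation}
By Lemma~\ref{basic}(b), at most $2\alpha N$ of its members have degree less than $k$ in $\F$.

Suppose first that $k\ge\log^{100}n$. Take the frame $(W,Y)$ given by Lemma~\ref{frames}. Then $w_Y(\F)\le|\F|+o(N/\log n)$ and $|Y|\le w_Y(\F)/\alpha\le2N/\alpha$. Move the members of $Y\cap\F$ of degree less than $k$ from $Y$ to $W$. This does not increase the weight, and there are at most $\binom{2N/\alpha}{\le2\alpha N}=e^{o(N)}$ choices for the moved set. Lemma~\ref{sandwich} and~\eqref{size} finish this case.

From now on let $k<\log^{100}n$. Put $L=\log n$ and $M=e^{\sqrt L}$, and note that $\gamma=L-O(\log L)$. We shall repeatedly use the inequality
\begin{equation}\label{binom}
\binom uv\le\theta^{-v}e^{\theta u}\qquad(\theta>0).
\end{equation}
We may assume $\F\ne\emptyset$. Fix $x_0\in\F$, and let $H=\{x\in\F:d_\F(x)\ge n/M\}$. By (F3) the degrees in $\F$ add up to at most $4kN$, so $|H|\le4kNM/n$. Split $\F$ into three parts:
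\begin{itemize}
\item $U$ consists of $x_0$, the vertices of $H$, and the members of $\F$ adjacent to $H$;
\item $X$ consists of the vertices $x\in\F\setminus U$ with $d_\F(x)=d_U(x)\ge k$;
\item $G$ is the rest of $\F$.
\end{itemize}
There are no edges between $G$ and $X$. We fix the sizes of the three parts, at the cost of a factor $e^{o(N)}$, and count the choices for $U$, $G$ and $X$ in turn.

\emph{Choosing $U$.}
A random sequence of $\lceil M\log(3N)\rceil=n^{o(1)}$ directions misses $D_\F(x)$, for a given $x\in H$, with probability at most $1/(3N)$. So $H$ is covered by $n^{o(1)}$ of the sets $\F_i$. By (F2) and (F3), each $\F_i$ is connected and has at most $4\alpha N$ vertices. The number of choices for these sets, and then for $H$, is therefore at most $\exp(n^{o(1)}(n+\alpha N))$. This is $e^{o(N)}$ because $N\ge\binom n2$.

There are $2^n=e^{o(N)}$ choices for $x_0$, and after that $U$ lies in a known set of size at most $M^2N$. By~\eqref{binom} with $\theta=M^{-3}$, the number of choices for $U$ is at most
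\begin{equation}\label{costU}
\exp\big(3\sqrt L\,|U|+o(N)\big).
\end{equation}

\emph{Ordering $G$.}
For $U\subseteq K\subseteq U\cup G$, call a vertex of $Q_n\setminus K$ \emph{exposed} if it has at least two neighbours in $K$, not all of them in $U$. Start with $K=U$, and add the vertices of $G$ one at a time, always by the first available rule:
\begin{enumerate}[(1)]
\item add an exposed vertex of $G$;
\item add a vertex of $G\setminus K$ with at least two neighbours in $U$;
\item add a vertex of $G\setminus K$ adjacent to the component $K_0$ of $K\cup X$ that contains $x_0$.
\end{enumerate}
As $\F$ is connected, rule (3) is available until all of $G$ has been added. Each added vertex has a neighbour in the current $K$, since it has none in $X$. Let $G_j$ be the set of vertices added by rule~($j$).

When rule (3) is used, no vertex of $G\setminus K$ has two neighbours in $K$. Hence no vertex of $\F\setminus K_0$ has two neighbours in $K_0$. By Lemma~\ref{convex}, the step decreases the number of coordinates that are constant on $K_0$. So $|G_3|\le n$.

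Let $y\in G_2$ have degree at least $k$. As $y\notin X$, it has a neighbour $z\in G$. This neighbour is added after $y$, since $y$ was not exposed. Also $z\notin G_2$, since two neighbours in $U$ together with $y$ would make $z$ exposed. On the other hand, a vertex of $G$ has at most two earlier neighbours in $G_2$: after the second it is exposed, and only rule (1) is used until it is added. Therefore $|G_2|\le2(|G_1|+|G_3|)+2\alpha N$, and so
\begin{equation}\label{third}
|G_1|\ge|G|/3-n-\alpha N.
\end{equation}

\emph{Choosing $G$.}
Given $U$, we recover $G$ by two kinds of questions. Start again with $K=U$. If some vertex outside $K$ is adjacent to $K$ and has not been asked ``is it in $G_2\cup G_3$?'', ask this. Otherwise, if some exposed vertex has not been asked ``is it in $G_1$?'', ask that. We always take the lexicographically first eligible vertex, and add it to $K$ if the answer is yes. The process ends with $K=U\cup G$, since otherwise the first missing vertex in the above ordering would still be eligible. So $G$ is determined by $U$ and the two sequences of answers.

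There are at most $2nN$ questions of the first kind. To bound the second kind, let $y\notin\F$ be exposed. It has distinct neighbours $y+e_i\in G$ and $y+e_j\in\F$. By Lemma~\ref{basic}(a), the vertex $v=y+e_i+e_j$ lies in $\F$, and $v\notin H$ because it has a neighbour in $G$. Since $i,j\in D_\F(v)$, the number of questions of the second kind is at most
$$|\F|+\sum_{v\in\F\setminus H}d_\F(v)^2\le5knN/M.$$
Fix $|G_1|$, for which there are $e^{o(N)}$ choices. Apply~\eqref{binom} with $\theta=1/(nL)$ and with $\theta=M/(knL)$, and then use~\eqref{third}. The number of choices for $G$ is at most
\begin{equation}\label{costG}
\binom{2nN}{|G|-|G_1|}\binom{5knN/M}{|G_1|}\le e^{o(N)}\big(knLM^{-1/3}\big)^{|G|}\le\exp\big(\gamma|G|+o(N)\big).
\end{equation}

\emph{Choosing $X$.}
Put $W=U\cup G$ and $Y=\{y\notin W:d_U(y)\ge k\}$. Then $(W,Y)$ is a frame, $\F$ fits it, $Y\cap\F=X$ and $|Y|\le n|U|/k$. In particular $w_Y(\F)\le|X|+|U|$.

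If $|U|\le NL^{-2/3}$, then~\eqref{costU} is $e^{o(N)}$, and Lemma~\ref{sandwich} leaves at most $e^{\gamma(|X|+|U|)}$ choices for $X$. With~\eqref{costG}, this gives at most $\exp(\gamma|\F|+o(N))$ families.

If $|U|>NL^{-2/3}$, we use only that there are at most $\binom{nN}{|X|}\le(nL)^{|X|}e^{o(N)}$ choices for $X$. The logarithm of the number of families is then at most
$$\gamma|\F|-(\gamma-3\sqrt L)|U|+O(N\log L)\le\gamma|\F|.$$
In both cases~\eqref{size} completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{sublinear}]
Summing Proposition~\ref{upper} over $\D$ gives $\ExVC(n,k)\le(1+e^\gamma)^Ne^{o(N)}$. Here $\gamma\to\infty$ and $\alpha\gamma\to0$. So by Proposition~\ref{lower} and~\eqref{chain}, all three numbers equal $e^{(\gamma+o(1))N}$. Now apply Lemma~\ref{estimates}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
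The lower bounds follow from Proposition~\ref{lower} and~\eqref{chain}. For the upper bounds we may assume, by the previous proof, that $k\ge\log^{100}n$. By Lemmas~\ref{frames} and~\ref{basic}(c), it suffices to count the families that fit a given frame $(W,Y)$ with weight at most $t=\binom{n-1}k+o(N/\log n)$. Note that $\gamma t=(\gamma+o(1))\binom{n-1}k$.

Maximal families of VC dimension $k$ shatter every $k$-set and have minimum degree at least $k$. So Lemma~\ref{sandwich} gives (a). For (b), Lemma~\ref{estimates}(b) gives
$$\sum_{W\subseteq\F\subseteq W\cup Y}e^{-2\gamma w_Y(\F)}=(\lambda^2+\mu^2)^{|Y|}\le1,$$
so at most $e^{2\gamma t}$ of these families have weight at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $k=\lfloor n/2\rfloor$. The subsets of $\binom{[n]}k$ generate $2^N$ distinct down-sets, which gives the lower bound. By Lemmas~\ref{frames} and~\ref{basic}(c), every extremal family fits one of $e^{o(N)}$ frames with $\alpha|Y|\le w_Y(\F)\le(1-\alpha+o(1))N$. Thus $|Y|\le(1+o(1))N$, and only $2^{|Y|}$ families fit the frame.
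\end{proof}

\begin{proof}[Proof of Lemma~\ref{estimates}]
We use that $\log a\le\theta a-\log\theta-1$ for all $a,\theta>0$.

For (a), put $\ell=\log\frac1\alpha$ and $c=\ell-\log\ell-1$. The choice $a=\lceil1/(\alpha\ell)\rceil$ gives $\gamma\ge(\ell-\log\ell)/(1+1/\ell)\ge c$ for small $\alpha$. Conversely, fix $\eta>0$ and take $\theta=(c+\eta)\alpha$. For small $\alpha$ and all $a$ we get
$$\log a\le(c+\eta)\alpha a+c+o(1)\le(c+\eta)\big(1+(a-2)\alpha\big),$$
so $\gamma\le c+\eta$. The last claim of (a) follows, as $\gamma(\alpha)$ is non-increasing and at least $\log2$.

Next let $a=\lfloor1/(1-\mu)\rfloor$, so that $\frac1{a+1}<1-\mu\le\frac1a$. The function $p(1-p)^{a-1}$ increases on $[0,1/a]$. Hence $a(1-\mu)\mu^{a-1}\ge(\frac a{a+1})^a\ge1/e$, and~\eqref{star} gives
\begin{equation}\label{lambdamu}
\lambda\le e(1-\mu).
\end{equation}

If $\mu^2\le1/2$, then (b) follows from $\lambda\le\mu$. If $1/2\le\mu^2\le2/3$, then~\eqref{star} with $a=3$ gives $\lambda^2+\mu^2\le1/(9\mu^4)+\mu^2$. This is convex in $\mu^2$ and less than $1$ at both ends of the interval. If $\mu^2\ge2/3$, then $e^2(1-\mu)\le1+\mu$, so $\lambda^2\le1-\mu^2$ by~\eqref{lambdamu}.

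For (c), the choice $\theta=1/23$ shows that $\log a\le0.045(a+48)$. So $1-\mu\le\alpha\gamma\le0.045<1/(3e^2)$ when $\alpha\le1/50$, and both claims follow from~\eqref{lambdamu}.
\end{proof}

\section{The proof of Theorem~\ref{integrity}}\label{integrityproof}

One cannot simply add up an isoperimetric inequality over the components of $Q_n\setminus S$, because a vertex of $S$ may be adjacent to many of them. Instead we pass to a random subcube of dimension about $n/\log n$. By hypercontractivity, $S$ is still likely to split this subcube, and splitting a smaller cube takes a larger proportion of its vertices. Random restrictions were used in a similar way by Eldan, Kindler, Lifshitz and Minzer~\cite{eklm} to prove Talagrand's isoperimetric inequalities.

The following lemma rests on a weak form of Harper's theorem~\cite{harper}. It is proved at the end of the section.

\begin{lemma}\label{split}
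Let $S\subseteq V(Q_d)$ have density $s$. Suppose that the other vertices are partitioned into sets of densities $a_1,a_2,\dots$ with no edges between different sets. Then $1-\sum_ia_i^2\le(1+\sqrt{8d})s$.
\end{lemma}

Let $\sigma(n,\eps)$ be the least density of a set $S$ with $m(Q_n\setminus S)\le\eps2^n$.

\begin{prop}\label{separators}
Let $2^{-n}\le\eps\le1/2$ and $\ell=\log(1/\eps)$. Then $\sigma(n,\eps)=\Theta(\sqrt{\ell/n})$. If $\ell\ge2$, then
$$\frac{1-1/e}{1+4\sqrt{n/\ell}}\le\sigma(n,\eps)\le\sqrt{\frac{8\ell}n}.$$
\end{prop}

\begin{proof}
Let $S$ have density $\sigma$, and let the components $A_i$ of $Q_n\setminus S$ have densities $a_i\le\eps$. Choose a random subcube $C$ by leaving each coordinate free independently with probability $q$, and fixing the others uniformly at random. Let $x,y$ be independent uniform vertices of $C$. They are uniform in $Q_n$ and $(1-q)$-correlated. The small-set expansion theorem~\cite[Section~9.5]{odonnell} states that such a pair lies in a given set of density $a$ with probability at most $a^{2/(2-q)}$. Hence
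$$\mathbb E\sum_i\left(\frac{|A_i\cap C|}{|C|}\right)^2=\sum_i\Pr(x,y\in A_i)\le\sum_ia_i^{1+q/2}\le e^{-q\ell/2}.$$
Given the free coordinates, the expected density of $S$ in $C$ is $\sigma$. Also $\mathbb E\sqrt{\dim C}\le\sqrt{qn}$. Applying Lemma~\ref{split} in $C$ and taking expectations, we get
$$1-e^{-q\ell/2}\le\big(1+\sqrt{8qn}\big)\sigma.$$
Since $\log2\le\ell\le n$, the choice $q=\min\{1,2/\ell\}$ gives the lower bounds.

For the upper bound we use the sphere deletion of~\cite{bmw}, in a randomized form. Let $r$ be least with $\binom n{\le r}\ge\eps2^n$, so that $r\le n/2$. Order $V(Q_n)$ at random, and let the \emph{centre} of $x$ be the first vertex within distance $r$ of $x$. Let $S$ consist of the vertices at distance exactly $r$ from their centre. If two vertices outside $S$ are adjacent, then the centre of each is within distance $r$ of the other, so their centres coincide. Hence every component of $Q_n\setminus S$ lies in a ball of radius $r-1$, and has fewer than $\eps2^n$ vertices.

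The expected density of $S$ is $\binom nr/\binom n{\le r}$. Since $\sum_{j\le r}(n-2j)\binom nj=(n-r)\binom nr$, this equals $t/(n-r)$, where $t$ is the mean of $n-2|x|$ over the sets $x$ of size at most $r$. By Jensen's inequality, $e^{\theta t}\le\eps^{-1}(\cosh\theta)^n\le e^{\ell+n\theta^2/2}$ for all $\theta$. Taking $\theta=t/n$ gives $t\le\sqrt{2n\ell}$, and so $\sigma(n,\eps)\le\sqrt{8\ell/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrity}]
The upper bound follows from Proposition~\ref{separators} with $\eps=n^{-1/2}$. Consequently a set $S$ that attains $I(Q_n)$ satisfies $m(Q_n\setminus S)\le\eps2^n$ for $\eps=3\sqrt{(\log n)/n}$. For this $\eps$ we have $\ell=(\frac12-o(1))\log n$, and Proposition~\ref{separators} gives
$$|S|\ge\left(\frac{1-1/e}{4\sqrt2}-o(1)\right)\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
The constant here exceeds $1/9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
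Let $A\subseteq V(Q_d)$ have density $u$, and let $\beta$ be the density of the set of vertices outside $A$ with a neighbour in $A$. We first show by induction on $d$ that
\begin{equation}\label{weakharper}
v:=u(1-u)\le\beta\sqrt{d/2}.
\end{equation}
This is clear for $d\le1$. For $d\ge2$, let $A$ have densities $u\pm\delta$ in two opposite facets, where $\delta\ge0$. The edges between the facets show that $\beta\ge\delta$, so we may assume $\delta\le v\sqrt{2/d}$. Averaging the induction hypothesis over the two facets and using $v\le1/4$, we get
$$\beta\sqrt{(d-1)/2}\ge v-\delta^2\ge v\left(1-\frac1{2d}\right)\ge v\sqrt{1-1/d},$$
which is~\eqref{weakharper}.

Now let $A$ be a random union of the sets in the lemma, each taken independently with probability $1/2$. Then $\beta\le s$, while $u$ has mean $(1-s)/2$ and variance $\frac14\sum_ia_i^2$. Taking expectations in~\eqref{weakharper} gives $\frac14(1-s^2-\sum_ia_i^2)\le s\sqrt{d/2}$. The lemma follows, since $s^2\le s$.
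\end{proof}

\end{document}
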